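\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\NNef}{NNef}
\DeclareMathOperator{\Nm}{Nm}
\DeclarePairedDelimiterX{\norm}[1]{\lVert}{\rVert}{#1}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

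\title{Log canonical complements of potential triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Jang and Kim proved that a potential triple $(X,\Delta,D)$ with a big $\Q$-divisor $D$ is potentially klt if and only if it has a klt complement. We extend their theorem to log canonical pairs. We also show, for every pseudoeffective $\R$-Cartier divisor $D$, that the triple is potentially lc if and only if $D+A$ has an lc complement for every ample divisor $A$. The main ingredient is an exact bound for base ideals on lc pairs. It implies the conjecture of Boucksom, Broustet and Pacienza, that the non-nef locus equals the diminished base locus, for varieties carrying an lc boundary. As an application, we run the MMP with scaling on $\Q$-factorial potentially lc triples.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A standard way to study a divisor $D$ on a pair $(X,\Delta)$ is to absorb it into the boundary, that is, to find an effective divisor $D'\sim_\R D$ for which $(X,\Delta+D')$ still has mild singularities. Whether this can be done depends on the local geometry of the pair and on the global geometry of the linear systems $|mD|$. Potential triples combine the two in one numerical invariant. In this paper, we determine what this invariant says in the log canonical range.

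A \emph{potential triple}, or simply a \emph{triple}, $(X,\Delta,D)$ is a projective pair $(X,\Delta)$ together with a pseudoeffective $\R$-Cartier divisor $D$. To a prime divisor $E$ over $X$ one attaches the number
$$a(E;X,\Delta,D):=A_{X,\Delta}(E)-\sigma_E(D),$$
the log discrepancy minus Nakayama's asymptotic order of vanishing. The triple is \emph{potentially klt} (pklt) if the infimum of these numbers is positive, and \emph{potentially lc} (plc) if it is nonnegative. These notions were introduced in \cite{CP} for $D=-(K_X+\Delta)$ and in \cite{CJK} in general.

For a big $\Q$-divisor $D$, the main theorem of Choi, Jang and Kim \cite[Theorem 1.1]{CJK} states that three conditions are equivalent: the triple is pklt; the asymptotic multiplier ideal $\mc J(X,\Delta,\norm D)$ is trivial; and $(X,\Delta+D')$ is klt for some effective $D'\sim_\R D$. The valuative part of this theorem was later extended to pseudoeffective divisors in \cite{CJKL} and to tuples of divisors in \cite{KL}. All of these results concern klt pairs $(X,\Delta)$.

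A new difficulty appears for lc pairs. A divisor that contains an lc center destroys log canonicity, however small its multiplicity is. Thus the asymptotic invariants $\sigma_E(D)$ have to be converted into exact information about base ideals, along centers where $X$ itself may fail to be klt.

We call a plc triple \emph{strongly plc} if
$$\inf\{a(E;X,\Delta,D)\mid A_{X,\Delta}(E)>0\}>0.$$
The role of the multiplier ideal is taken by the asymptotic adjoint ideal $\adj(X,\Delta,\norm D)$ (Definition \ref{def:adj}). Our first main result is the following.

\begin{theorem}\label{main1}
Let $(X,\Delta)$ be an lc pair and $D$ a big $\Q$-Cartier $\Q$-divisor whose augmented base locus $\BB_+(D)$ contains no lc center of $(X,\Delta)$. Then the following are equivalent:
\begin{enumerate}[$(1)$]
\item the triple $(X,\Delta,D)$ is strongly plc;
\item $\adj(X,\Delta,\norm D)=\OO_X$;
\item there is an effective divisor $D'\sim_\Q D$ such that $(X,\Delta+D')$ is lc and has the same lc places as $(X,\Delta)$;
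\item there is an effective $\R$-Cartier divisor $B$ such that $(X,\Delta+B)$ is lc and $D-B$ is ample.
\end{enumerate}
If $D$ is only $\R$-Cartier, then $(1)$, $(3)$ and $(4)$ are still equivalent, with $\sim_\R$ in $(3)$.
\end{theorem}

When $(X,\Delta)$ is klt, the hypothesis on $\BB_+(D)$ is empty, strongly plc means pklt, and the adjoint ideal is $\mc J(X,\Delta,\norm D)$. We therefore recover \cite[Theorem 1.1]{CJK}. In general, the hypothesis on $\BB_+(D)$ is necessary for $(4)$, and the stable base locus cannot be used in its place (Example \ref{ex:1}).

The second main result requires neither bigness nor any assumption on base loci. An \emph{lc complement} of $(X,\Delta,D)$ is an effective divisor $D'\sim_\R D$ such that $(X,\Delta+D')$ is lc.

\begin{theorem}\label{main2}
Let $(X,\Delta,D)$ be any triple.
\begin{enumerate}[$(1)$]
\item It is plc if and only if $(X,\Delta,D+A)$ has an lc complement for every ample $\R$-divisor $A$.
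\item It is strongly plc if and only if $(X,\Delta,(1+t)D)$ is plc for some $t>0$.
\end{enumerate}
\end{theorem}

The divisor $A$ cannot be omitted, even if $X$ is smooth, $\Delta=0$ and $D$ is big (Example \ref{ex:2}). Part $(2)$ extends the openness of the pklt condition proved in \cite{CJKL}. Together, the two theorems describe the interior and the closure of the set of numerical classes of lc complements (Remark \ref{rem:convex}).

\medskip

The main work lies in the next theorem. The \emph{non-nef locus} $\NNef(D)$ is the union of the centers of the divisors $E$ with $\sigma_E(D)>0$. It is contained in the diminished base locus $\BB_-(D)$. Boucksom, Broustet and Pacienza conjectured that the two sets are equal on every normal projective variety \cite[Conjecture 2.7]{BBP}.

\begin{theorem}\label{main3}
Let $(X,\Delta,D)$ be a triple.
\begin{enumerate}[$(1)$]
\item The sets $\BB_-(D)$ and $\NNef(D)$ agree on the open set where $(X,\Delta)$ is lc.
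\item Suppose that $(X,\Delta)$ is lc, and let $A$ be an ample $\R$-divisor such that $D+A$ is a $\Q$-Cartier $\Q$-divisor. Then, for every sufficiently divisible $m>0$,
$$\ord_E\mf b(|m(D+A)|)\le m\,\sigma_E(D)$$
holds simultaneously for all prime divisors $E$ over $X$.
\end{enumerate}
\end{theorem}

Part $(1)$ was proved for smooth varieties in \cite{ELMNP,Nak}, and on the klt locus by Cacciola and Di Biagio \cite{CD}. Tsakanikas and Xie \cite{TX} proved the equality for the adjoint divisors of NQC lc generalized pairs. To our knowledge, the case of an arbitrary divisor on an lc pair was open. We do not settle the conjecture for worse singularities.

To prove Theorem \ref{main3}, we make a given subvariety into an lc center and extend sections from it to $X$, one lc center at a time. This pattern of induction comes from the theory of quasi-log varieties of Ambro and Fujino \cite{Amb,Fuj}. Their vanishing theorems do not apply directly, because the numbers $\sigma_E(D)$ are in general not the orders of a linear system. We show that the asymptotic orders descend to each center, approximate them there, and control the loss at each step. The use of semivaluations is inspired by Boucksom and Jonsson \cite{BJ}. For Theorem \ref{main2}$(2)$, we also use Birkar's bound on log canonical thresholds \cite{Bir}.

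\medskip

We give three applications.

\begin{corollary}\label{cor:appl}
Let $(X,\Delta,D)$ be a plc triple.
\begin{enumerate}[$(1)$]
\item If $X$ is $\Q$-factorial, then the $(K_X+\Delta+D)$-MMP with scaling of an ample divisor can be run.
\item If $L$ is Cartier and $L-(K_X+\Delta+D)$ is ample, then $H^q(X,\OO_X(L))=0$ for $q>0$.
\item Let $D=-(K_X+\Delta)$. There is an lc pair $(X,\Delta')$ with $\Delta'\ge\Delta$ and $-(K_X+\Delta')$ ample if and only if the triple is strongly plc, $D$ is big, and $\BB_+(D)$ contains no lc center of $(X,\Delta)$.
\end{enumerate}
\end{corollary}

The MMP was constructed for pklt triples in \cite{CJK,CJKL}, and triples admitting a birational Zariski decomposition were treated in \cite{CJL}. We make no claim about termination. Part $(3)$ is the lc counterpart of the characterization of Fano type varieties in \cite{CP,CJK}.

The paper is organized as follows. Section \ref{sect:2} contains the definitions and the results that we quote. In Section \ref{sect:3}, we prove Theorem \ref{main3}. In Section \ref{sect:4}, we deduce Theorems \ref{main1} and \ref{main2} and Corollary \ref{cor:appl}, and give the examples.

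\section{Preliminaries}\label{sect:2}

\subsection{Pairs and triples}

The ground field $k$ is algebraically closed of characteristic $0$. Varieties are integral and projective. In a pair $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\R$-divisor, and $K_X+\Delta$ is $\R$-Cartier. We use the prefix ``sub'' when $\Delta$ may have negative coefficients. An \emph{lc place} is a prime divisor over $X$ of log discrepancy $0$. Its center is an \emph{lc center} if the pair is lc at the generic point of that center. We often omit pullbacks from the notation.

For a big divisor $D$, the number $\sigma_E(D)$ is the infimum of $\ord_ED'$ over all effective $D'\sim_\R D$. For a pseudoeffective divisor, $\sigma_E(D)=\lim_{\delta\to0^+}\sigma_E(D+\delta A)$ with $A$ ample. It is homogeneous, depends only on the numerical class of $D$, and does not increase when an ample divisor is added \cite[Chapter III]{Nak}.

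We write $\mf b(|L|)$ for the base ideal of a Cartier divisor $L$, and $\BB$ for the stable base locus. Then $\BB_-(D)=\bigcup_A\BB(D+A)$, where $A$ is ample and $D+A$ is rational. Also $\BB_+(D)=\BB(D-A)$ for every sufficiently small ample $A$ such that $D-A$ is rational \cite{ELMNP}.

\begin{lemma}\label{lem:snc}
Let $T+R$ be a reduced simple normal crossing (snc) divisor on a smooth variety $Y$. Suppose that $\Gamma\le T+(1-\varepsilon)R$, where $0\le\varepsilon\le1$. Then $(Y,\Gamma)$ is sub-lc, and $A_{Y,\Gamma}(E)\ge\varepsilon$ unless $E$ is an lc place of $(Y,T)$.
\end{lemma}

\begin{proof}
We have $A_{Y,\Gamma}(E)\ge(1-\varepsilon)A_{Y,T+R}(E)+\varepsilon A_{Y,T}(E)$, and the two log discrepancies on the right are nonnegative integers.
\end{proof}

Let $(X,\Delta)$ be lc, let $f\colon Y\to X$ be a log resolution, and write $K_Y+\Delta_Y=f^*(K_X+\Delta)$. The lc places of $(X,\Delta)$ are those of $(Y,\Delta_Y^{=1})$. By Lemma \ref{lem:snc}, the positive log discrepancies of $(X,\Delta)$ are bounded away from $0$.

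\begin{definition}\label{def:adj}
Let $(X,\Delta)$ be lc, $c>0$, and $\mf b$ a nonzero ideal whose zero locus contains no lc center. On a log resolution with $\mf b\OO_Y=\OO_Y(-F)$, set
$$\adj(X,\Delta;c\cdot\mf b):=f_*\OO_Y\bigl(\Delta_Y^{=1}-\floor{\Delta_Y+cF}\bigr).$$
By Lemma \ref{lem:snc}, its local sections are the regular functions $g$ such that
$$\ord_Eg+A_{X,\Delta}(E)>c\ord_E\mf b\quad\text{whenever }A_{X,\Delta}(E)>0.$$
In particular, it is independent of $f$. For a $\Q$-divisor $D$ as in Theorem \ref{main1}, the ideals $\adj(X,\Delta;\frac1m\cdot\mf b(|mD|))$ are defined for sufficiently divisible $m$ and increase with respect to divisibility. Their maximal element is denoted by $\adj(X,\Delta,\norm D)$.
\end{definition}

For log smooth pairs with reduced boundary, such ideals were used by Hacon and M\textsuperscript{c}Kernan \cite{HM}.

\subsection{Semivaluations}

We refer to \cite[Section 1]{BJ}. A \emph{semivaluation} on a variety $X$ is a real valuation $v$ of $k(Z)$, trivial on $k$, where $Z\subseteq X$ is a subvariety called the \emph{support} of $v$. It has a center on $X$. Using local generators at the center, one defines $v(\mf a)\in[0,\infty]$ for an ideal $\mf a$, and $v(s)$ for a section $s$ of a line bundle. The trivial valuation of $k(Z)$ is denoted by $v_Z$. Thus $v_Z(\mf a)=\infty$ if $Z$ lies in the zero locus $\mc Z(\mf a)$, and $v_Z(\mf a)=0$ otherwise.

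The semivaluations form a compact Hausdorff space $X^{\an}$, on which the functions $v\mapsto v(\mf a)$ are continuous. A morphism $Y\to X$ induces a continuous map $Y^{\an}\to X^{\an}$, which is surjective if the morphism is. For a $\Q$-Cartier $\Q$-divisor $M$, we put
$$v(\norm M):=\inf_m\tfrac1m\,v(\mf b(|mM|)),$$
where $mM$ is Cartier.

\subsection{Vanishing and boundedness}

\begin{theorem}[{Ambro, Fujino; \cite[Theorem 5.6.2]{Fuj}}]\label{thm:AF}
Let $Y$ be a smooth variety and let $V$ be either $Y$ or a reduced divisor on $Y$. Let $\Gamma$ be an $\R$-divisor with coefficients in $[0,1]$ which contains no component of $V$. Assume that all these divisors together have snc support. Let $g\colon V\to X$ be a morphism to a projective variety and $N$ a Cartier divisor on $V$.
\begin{enumerate}[$(1)$]
\item If $N-(K_V+\Gamma|_V)$ is $g$-semiample, then every associated point of $R^qg_*\OO_V(N)$ is the generic point of the image of a stratum of $(V,\Gamma|_V)$.
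\item If $N-(K_V+\Gamma|_V)$ is $\R$-linearly equivalent to the sum of a semiample divisor and the pullback of an ample divisor on $X$, then $H^p(X,R^qg_*\OO_V(N))=0$ for $p>0$.
\end{enumerate}
\end{theorem}

Here a stratum is an irreducible component of an intersection of components of $V$ and $\floor\Gamma$, at least one of which belongs to $V$. In the reference, $(2)$ has no semiample summand. That summand can be moved into the boundary by Bertini's theorem.

\begin{theorem}[{\cite[Theorem 1.8]{Bir}}]\label{thm:Birkar}
Given $n$, $r$ and $\varepsilon>0$, there is $t>0$ with the following property. Let $(S,\Gamma)$ be an $\varepsilon$-lc pair of dimension $n$, let $H$ be very ample with $H^n\le r$, and let $M\ge0$ be $\R$-Cartier. If $H-\Gamma$ and $H-M$ are pseudoeffective, then $(S,\Gamma+tM)$ is lc.
\end{theorem}

\section{Base ideals on log canonical pairs}\label{sect:3}

Until the proof of Theorem \ref{main3}, we fix a normal variety $X$ and a big Cartier divisor $D$. Choose a resolution $h\colon X_1\to X$ and set $\mf j_l:=\mc J(X_1,\norm{lh^*D})$. We use three standard facts (\cite[Section 11.2]{Laz}, \cite[Section 2]{ELMNP}):
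\begin{itemize}
\item $\mf j_{l+l'}\subseteq\mf j_l\cdot\mf j_{l'}$;
\item there is an ample Cartier divisor $H$ on $X_1$ such that $\mf j_l\otimes\OO_{X_1}(lD+H)$ is globally generated for all $l$;
\item $\frac1l\ord_E\mf j_l$ tends to $\sigma_E(D)$ for every prime divisor $E$ over $X$.
\end{itemize}
For $w\in X_1^{\an}$, define
$$\sigma(w):=\sup_l\tfrac1l\,w(\mf j_l)\in[0,\infty].$$
The numbers $\frac1lw(\mf j_l)$ increase to $\sigma(w)$ as $l$ runs through the factorials, and $\sigma(\ord_E)=\sigma_E(D)$.

\begin{lemma}\label{lem:descent}
The number $\sigma(w)$ depends only on the image of $w$ in $X^{\an}$.
\end{lemma}

\begin{proof}
Let $w,w'$ have the same image $v$. There are an algebraically closed real-valued field $\Omega$ and points $y,y'\in X_1(\Omega)$ which induce $w,w'$ and satisfy $h(y)=h(y')$. The geometric fibers of $h$ are connected, since $X$ is normal. By joining $y$ to $y'$ with a chain of curves, we may assume that both are images of points of a smooth connected projective curve $\Gamma$ over $\Omega$ that maps into the fiber. We denote these points of $\Gamma$ by the same letters. Put $q=\deg_\Gamma H$.

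A local generator of $\OO_X(D)$ at the center of $v$ trivializes $D$ on $\Gamma$. Hence a section $s$ of $\OO_{X_1}(lD+H)$ determines an element of $H^0(\Gamma,H)$, a space that is independent of $l$. Such an element is determined by its $q$-jet at $y$. Its value at $y'$ is therefore a fixed linear function of that jet.

Fix local generators of $H$ at the centers of $w$ and $w'$, and \'etale coordinates near the center of $w$. Let $g$ be the function that represents $s$ near the latter center. By the chain rule, the value of $s$ at $y'$ is an $\Omega$-linear combination of the elements $\partial^\alpha g(y)$, $|\alpha|\le q$. The coefficients do not depend on $s$ or $l$. So there is a constant $c$ such that
$$w'(s)\ge\min_{|\alpha|\le q}w(\partial^\alpha g)-c.$$
Apply this to the global sections of $\mf j_{pl}\otimes\OO_{X_1}(plD+H)$, where $p>q$. For these, $g\in\mf j_l^p$, and hence $\partial^\alpha g\in\mf j_l^{p-q}$. By global generation,
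$$w'(\mf j_{pl})\ge(p-q)\,w(\mf j_l)-c.$$
Dividing by $pl$ and letting $p\to\infty$, we obtain $\sigma(w')\ge\frac1lw(\mf j_l)$. Thus $\sigma(w')\ge\sigma(w)$, and we conclude by symmetry.
\end{proof}

We regard $\sigma$ as a function on $X^{\an}$, and by pullback as a function on the semivaluations of any variety over $X$. It is homogeneous. It is also lower semicontinuous, since this holds on $X_1^{\an}$ and the surjection $X_1^{\an}\to X^{\an}$ is closed.

Call a subvariety $Z\subseteq X$ \emph{good} if $\sigma(v_Z)=0$. By Lemma \ref{lem:descent}, this means that some, or equivalently every, subvariety of $X_1$ mapping onto $Z$ lies in none of the sets $\mc Z(\mf j_l)$. Equivalently, $Z$ lies in none of the sets $h(\mc Z(\mf j_l))$. Consequently:
\begin{enumerate}[(a)]
\item a subvariety that contains a good subvariety is good;
\item if $\sigma(v)<\infty$, then the support of $v$ is good;
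\item if $\sigma(v)=0$, then the center of $v$ is good;
\item a closed point outside $\NNef(D)$ is good.
\end{enumerate}

The next lemma approximates $\sigma$ on a birational model of a good subvariety.

\begin{lemma}\label{lem:norm}
Let $W\subseteq X$ be good. There is a nonzero ideal $\mf a_W\subseteq\OO_W$ whose blow-up $\widehat W$ is smooth and has the following property. Write $\mf a_W\OO_{\widehat W}=\OO_{\widehat W}(-R)$. Then there are an integer $d>0$, an ample Cartier divisor $A_W$ on $X$, and nonzero ideals $\mf c_l\subseteq\OO_{\widehat W}$ such that
\begin{enumerate}[$(1)$]
\item $\mf c_l\otimes\OO_{\widehat W}(dlD+A_W-R)$ is globally generated;
\item for every $v\in\widehat W^{\an}$, the numbers $\frac1{dl}v(\mf c_l)$ increase to $\sigma(v)$ as $l$ runs through the factorials.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a subvariety of $X_1$ which is generically finite over $W$, say of degree $d$. By flattening and resolution, we obtain a resolution $\widehat W\to W$, a finite flat morphism $p\colon W'\to\widehat W$ of degree $d$, and a morphism $W'\to X_1$ over $X$.

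Pull the global sections of $\mf j_l\otimes\OO_{X_1}(lD+H)$ back to $W'$ and take their norms under $p$. These are sections of $dlD+\Nm(H)$. Let $\mf c_l$ be the ideal that they generate.

Represent $v\in\widehat W^{\an}$ by a point with values in an algebraically closed valued field. Its $d$ preimages in $W'$, counted with multiplicity, give $w_1,\dots,w_d\in X_1^{\an}$, and $v(\Nm s)=\sum_jw_j(s)$. A general $s$ minimizes all the terms at once, so
$$v(\mf c_l)=\sum_{j=1}^dw_j(\mf j_l).$$
Since $\sigma(w_j)=\sigma(v)$ by Lemma \ref{lem:descent}, this proves $(2)$. Taking the trivial valuation shows that $\mf c_l\ne0$.

Finally, the projective birational morphism $\widehat W\to W$ is the blow-up of some ideal $\mf a_W$, and $-R$ is relatively ample. After replacing $\mf a_W$ by a power, we can choose $A_W$ such that $A_W-R-\Nm(H)$ is base point free. This gives $(1)$.
\end{proof}

We also need to compare log discrepancies under a fibration. We extend $A_W$ homogeneously to multiples of divisorial valuations, with value $0$ at the trivial valuation. In the following lemma, $A_W(v)$ denotes this log discrepancy.

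\begin{lemma}\label{lem:compare}
Let $g\colon S\to W$ be a surjective morphism of smooth varieties and $\Sigma$ a reduced snc divisor on $S$. There is an effective divisor $G$ on $W$ such that
$$A_{S,\Sigma}(E)+\ord_E(g^*G)\ge A_W(\ord_E|_{k(W)})$$
for every prime divisor $E$ over $S$.
\end{lemma}

\begin{proof}
Let $e=\dim S-\dim W$. By generic smoothness, applied to $S$ and to the strata of $\Sigma$, the wedge product
$$g^*\omega_W\otimes\Omega_S^e(\log\Sigma)\longrightarrow\omega_S(\Sigma)$$
is surjective over a dense open subset of $W$. Its image therefore contains $\omega_S(\Sigma-g^*G)$ for some $G\ge0$.

The inequality is clear if $\ord_E$ is trivial on $k(W)$. Otherwise it restricts to $b\ord_P$, where $P$ is a prime divisor over $W$. A local generator of $\omega_W$ has the form $z^{A_W(P)}\alpha$, where $z$ is a uniformizer at $P$ and $\alpha$ is logarithmic along $P$. Both $g^*\alpha$ and the local sections of $\Omega^e_S(\log\Sigma)$ are logarithmic along $E$. Hence every local section of the image has order at least $bA_W(P)-1$ along $E$. A local generator of $\omega_S(\Sigma-g^*G)$ has order $A_{S,\Sigma}(E)+\ord_E(g^*G)-1$, and the lemma follows.
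\end{proof}

\medskip

We now set up the extension argument. Let $(X,\Delta)$ be a pair and $Z\subseteq X$ a good subvariety at whose generic point $(X,\Delta)$ is lc.

If $Z\ne X$, let $c\ge0$ be the log canonical threshold of the ideal $\mc I_Z$ at the generic point of $Z$. Put $\Delta'=\Delta+\frac cp(H_1+\dots+H_p)$, where $p>c$ and the $H_j$ are general hypersurface sections of large degree containing $Z$. Then $Z$ is an lc center of $(X,\Delta')$. If $Z=X$, put $\Delta'=\Delta$.

Choose an effective Cartier divisor that does not contain $Z$, but contains the non-lc locus of $(X,\Delta')$ and every lc center not containing $Z$. Let $G$ be a large multiple of it, and put $\Delta_0:=\Delta'-G$. Then $(X,\Delta_0)$ is sub-lc and all its lc centers contain $Z$. List these centers, together with $X$, in order of nondecreasing dimension:
$$Z=W_0,\ W_1,\ \dots,\ W_r=X.$$
They are good by (a), so we may fix the data of Lemma \ref{lem:norm} for each of them.

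Let $f\colon Y\to X$ be a common log resolution of $(X,\Delta_0)$, the ideals $\mc I_{W_i}$ for $i<r$, and the preimages in $\OO_X$ of the ideals $\mf a_{W_i}$. Let $R_i$ be the effective divisor on $Y$ defined by the $i$-th of these preimages. Write
$$K_Y+T+C=f^*(K_X+\Delta_0),$$
where $T$ is reduced and $C$ has coefficients less than $1$ and no component in common with $T$. From now on, a \emph{stratum} is either $Y$ or an irreducible component of an intersection of components of $T$.

For $i<r$, let $T_i$ be the sum of the components of $T$ with image $W_i$. Put $T_r:=Y$ and $N_i:=T_0\cup\dots\cup T_i$. We note two properties.
\begin{enumerate}[(i)]
\item Every stratum with image $W_i$ lies in $T_i$. Indeed, for $i<r$ it lies in a component of the divisor $f^{-1}(W_i)$. By the snc condition, this is one of the components of $T$ that cut out the stratum.
\item The divisor $R_i$ maps into a proper closed subset of $W_i$, so it contains no component of $T_j$ for $j\ge i$. By the universal property of the blow-up, $T_i\to W_i$ factors through $\widehat W_i$, and $R_i|_{T_i}$ is the pullback of $R$.
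\end{enumerate}

For a stratum $S$, let $A_S$ be the log discrepancy function of the sub-lc pair on $S$ obtained from $K_Y+T+C$ by adjunction. Let $L$ be a Cartier divisor on $X$ such that
\begin{equation}\label{eq:L}
L-(K_X+\Delta_0)-uD\quad\text{is ample for all }u\in[0,1].
\end{equation}
For an integer $m\ge1$, put $M:=mD+L$ and $\mc L:=\OO_Y(M-\floor C)$. No stratum lies in the support of $C$. Hence a local section $s$ of $\mc L|_S$ is a rational section of $M|_S$. For a prime divisor $E$ over $S$, we use this identification to define
$$b(E,s):=\ord_E(s)+A_S(E).$$
Lemma \ref{lem:snc} shows that $b(E,s)>0$ whenever $A_S(E)>0$.

\begin{definition}
A section $s\in H^0(N_i,\mc L|_{N_i})$ is \emph{$t$-bounded} if $b(E,s|_S)\ge t\,\sigma(\ord_E)$ for every stratum $S\subseteq N_i$ and every prime divisor $E$ over $S$.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $1\le i\le r$ and $m\le t'<t\le m+1$. Every $t$-bounded section $s$ on $N_{i-1}$ extends to a $t'$-bounded section on $N_i$.
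\end{lemma}

\begin{proof}
Put $W=W_i$, $V=T_i$, and
$$P=(T_0+\dots+T_{i-1})|_V,\qquad Q=(T_{i+1}+\dots+T_{r-1})|_V.$$
The scheme $P$ is the intersection $N_{i-1}\cap V$. So it suffices to extend $s|_P$ to a section on $V$ that satisfies the required inequalities on the strata contained in $V$.

\smallskip\noindent\textit{Step 1: Notation.}
By (ii), there is $\gamma>0$ such that $T_i+\dots+T_{r-1}+\{C\}+\gamma R_i$ has coefficients at most $1$. Here the sum of the $T_j$ is empty if $i=r$. Fix $\tau\in(t',t)$. For a factorial $l$, set $\lambda_1=\tau/(dl)$ and $\lambda_2=t'/(dl)$. We take $l$ so large that $\lambda_2\le(1-t'/\tau)\gamma$ and that
$$A':=L-(K_X+\Delta_0)-(t'-m)D-\lambda_2A_W$$
is ample.

The image of every stratum is good. By Lemma \ref{lem:norm}$(2)$, the zero locus of $\mf c_l\OO_V$ therefore contains no stratum. Principalize the preimage of this ideal in $\OO_Y$ by a morphism $\mu\colon Y'\to Y$ which is an isomorphism outside the zero locus and keeps all the divisors snc. Let $F$ be the resulting effective divisor. Write
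$$K_{Y'}+T'+C'=\mu^*(K_Y+T+C),$$
where $T'$ is the strict transform of $T$. Then $C'$ has coefficients less than $1$, and the strata of $T'$ are the strict transforms of those of $T$. Define $V',P',Q'$ accordingly, and set
$$\Theta_1=C'+\lambda_1F,\qquad\Theta_2=C'+\lambda_2(F+\mu^*R_i).$$
For $j=1,2$, consider the sheaves
\begin{align*}
\mc A&=\mu_*\OO_{V'}(M-\floor{\Theta_1})\subseteq\mc L|_V,\\
\mc B&=\mu_*\OO_{P'}(M-\floor{\Theta_1})\subseteq\mc L|_P,\\
\mc K_j&=\mu_*\OO_{V'}(M-\floor{\Theta_j}-P')\subseteq\mc L|_V(-P).
\end{align*}
The schemes $V,P,V',P'$ are Cohen--Macaulay, so the regularity of a section can be checked in codimension one. The inclusions hold because $\Theta_j\ge C'$ and because $V'\to V$ and $P'\to P$ are isomorphisms over all points of codimension at most one. On $V'$, adjunction gives
\begin{multline}\label{eq:adjoint}
M-\floor{\Theta_j}-P'-(K_{V'}+Q'+\{\Theta_j\})\\
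\sim_\R M-(K_X+\Delta_0)-(\Theta_j-C').
\end{multline}
By (ii), the divisor $Q'+\{\Theta_j\}$ is a boundary with integral part $Q'$.

\smallskip\noindent\textit{Step 2: Local extension.}
We claim that $s|_P$ is a section of $\mc B$. There is nothing to check at the generic points of strata. Let $E$ be any other prime divisor on a component of $P'$. The condition at $E$ is $b(E,s)>\lambda_1\ord_E\mf c_l$. It holds because
$$b(E,s)>0,\qquad b(E,s)\ge t\,\sigma(\ord_E),\qquad\lambda_1\ord_E\mf c_l\le\tau\,\sigma(\ord_E).$$

For $j=1$, the right side of \eqref{eq:adjoint} is $\mu$-semiample. Also, $\mu$ is an isomorphism over the generic point of every stratum. By Theorem \ref{thm:AF}$(1)$, we get $R^1\mu_*\OO_{V'}(M-\floor{\Theta_1}-P')=0$. Thus the sequence
$$0\to\mc K_1\to\mc A\to\mc B\to0$$
is exact.

\smallskip\noindent\textit{Step 3: The inclusion $\mc K_1\subseteq\mc K_2$.}
A local section $g$ of $\mc L|_V(-P)$ belongs to $\mc K_j$ if and only if $b(E,g)>\ord_E(\Theta_j-C')$ for every prime divisor $E$ on $V'$ that lies neither in $Q'$ nor in the singular locus of $V'$. Since $\ord_Eg\ge\ord_E(\floor C+P)$, the choice of $\gamma$ gives $b(E,g)\ge\gamma\ord_ER_i$. If $g\in\mc K_1$, it follows that
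$$b(E,g)>\frac{t'}\tau\lambda_1\ord_EF+\Bigl(1-\frac{t'}\tau\Bigr)\gamma\ord_ER_i\ge\lambda_2\ord_E(F+\mu^*R_i).$$
So $g\in\mc K_2$. Taking the sum inside $\mc L|_V$, we obtain an exact sequence
\begin{equation}\label{eq:exact}
0\to\mc K_2\to\mc A+\mc K_2\to\mc B\to0.
\end{equation}

\smallskip\noindent\textit{Step 4: Global extension.}
For $j=2$, the right side of \eqref{eq:adjoint} equals
$$\lambda_2(dlD+A_W-\mu^*R_i-F)+A'.$$
The first summand is semiample on $V'$ by Lemma \ref{lem:norm}$(1)$. By Theorem \ref{thm:AF}$(2)$, we have $H^1(X,f_*\mc K_2)=0$.

A stratum in $V$ that does not dominate $W$ lies in $N_{i-1}$, by (i). Hence all strata of $(V',Q'+\{\Theta_2\})$ dominate $W$. By Theorem \ref{thm:AF}$(1)$, the sheaf
$$R^1f_*\mc K_2\subseteq R^1(f\circ\mu)_*\OO_{V'}(M-\floor{\Theta_2}-P')$$
has no associated point other than the generic point of $W$. The sheaf $f_*\mc B$ is supported on $W_0\cup\dots\cup W_{i-1}$, which does not contain $W$. So the connecting map $f_*\mc B\to R^1f_*\mc K_2$ of \eqref{eq:exact} is zero. Therefore $s|_P$ lifts to a global section $s_l$ of $\mc A+\mc K_2$.

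\smallskip\noindent\textit{Step 5: Passage to the limit.}
Both $\mc A$ and $\mc K_2$ are contained in $\mu_*\OO_{V'}(M-\floor{C'+\lambda_2F})$. The snc boundary $T'+\{C'+\lambda_2F\}$ induces an lc pair on every stratum. Hence
\begin{equation}\label{eq:level}
b(E,s_l|_S)\ge\frac{t'}{dl}\ord_E\mf c_l
\end{equation}
for all strata $S\subseteq V$ and all prime divisors $E$ over $S$.

The extensions of $s|_P$ that satisfy \eqref{eq:level} thus form a nonempty affine subspace of the finite dimensional space $H^0(V,\mc L|_V)$. By Lemma \ref{lem:norm}$(2)$, these subspaces decrease as $l$ runs through the large factorials. So they have a common element. By Lemma \ref{lem:norm}$(2)$ again, this element satisfies the required inequalities.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $(X,\Delta)$ be a pair and $v\in X^{\an}$. Assume that $(X,\Delta)$ is lc at the generic point of the support of $v$. Then $v(\norm{D+A})\le\sigma(v)$ for every ample $\Q$-divisor $A$.
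\end{proposition}

\begin{proof}
We may assume that $\sigma(v)<\infty$. Then the support $Z$ of $v$ is good by (b), and we use the construction above. Let $d$ and $\mf c_l$ be the data on $\widehat Z$.

Fix a very ample divisor $H_Z$ on $\widehat Z$, and put $L_1=K_{\widehat Z}+D+(\dim Z+1)H_Z$. For a given $m$, the multiplier ideals
$$\mc J\bigl(\widehat Z;\tfrac{m+1}{dl}\cdot\mf c_l\bigr)$$
decrease as $l$ runs through the factorials. For large $l$, their twists by $mD+L_1$ are globally generated, by Lemma \ref{lem:norm}$(1)$, Nadel vanishing and Castelnuovo--Mumford regularity. They therefore stabilize to an ideal $\mc J_m$. For every prime divisor $E$ over $\widehat Z$, we have
\begin{equation}\label{eq:lower}
\ord_E\mc J_m+A_{\widehat Z}(E)\ge(m+1)\,\sigma(\ord_E).
\end{equation}
Subadditivity \cite[Theorem 9.5.20]{Laz} gives $\mf c_l^{m+1}\subseteq\mc J(\mf c_l^{m+1})\subseteq\mc J_m^{dl}$ for large factorials $l$. Hence
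\begin{equation}\label{eq:upper}
v(\mc J_m)\le(m+1)\,\sigma(v).
\end{equation}

Every stratum $S\subseteq T_0$ maps onto $\widehat Z$. Apply Lemma \ref{lem:compare} to each of them, with $\Sigma$ the support of the sub-boundary on $S$, and let $G_Z$ be the sum of the resulting divisors. Choose $L$ satisfying \eqref{eq:L} and so ample that $L-L_1$ has a nonzero section $e$ on $\widehat Z$ with $\operatorname{div}(e)\ge G_Z$. The choices of $G$, $L$ and $e$ do not depend on $m$.

Take a global section $g$ of $\mc J_m\otimes\OO_{\widehat Z}(mD+L_1)$ with $v(g)=v(\mc J_m)$. Since $-\floor C\ge0$, the product $eg$ pulls back to a section of $\mc L|_{T_0}$. It is $(m+1)$-bounded, by \eqref{eq:lower} and Lemma \ref{lem:compare}. Applying Lemma \ref{lem:extend} $r$ times, with decreasing parameters in $[m,m+1]$, we extend it to a section of $\mc L$ on $Y$.

Since $f_*\floor C\ge-G$, multiplication by the canonical section $s_G$ of $\OO_X(G)$ turns this extension into a section of $mD+L+G$ on $X$. Its restriction to $Z$ is $egs_G$. By \eqref{eq:upper},
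$$v(\mf b(|mD+L+G|))\le(m+1)\,\sigma(v)+v(e)+v(s_G).$$
The last two terms are finite and independent of $m$. For large divisible $m$, the divisor $mA-L-G$ is base point free. Dividing by $m$ and letting $m\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $A$ be ample with $D+A$ rational. Write $A=A_1+A_2$, where $A_1$ is ample and $A_2$ is an ample $\Q$-divisor. We have $\sigma_E(D+A_1)\le\sigma_E(D)$. So we may replace $(D,A)$ by a multiple of $(D+A_1,A_2)$ and assume that $D$ is big and Cartier.

$(1)$ Let $x\notin\NNef(D)$ be a closed point at which $(X,\Delta)$ is lc. By (d) and Proposition \ref{prop:pointwise}, we have $v_x(\norm{D+A})=0$. This says that $x\notin\BB(D+A)$, as required.

$(2)$ Choose a rational number $\delta\in(0,1)$ such that $A+\delta D$ is ample. Since $D+A=(1-\delta)D+(A+\delta D)$, Proposition \ref{prop:pointwise} gives
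\begin{equation}\label{eq:strict}
v(\norm{D+A})\le(1-\delta)\,\sigma(v)\quad\text{for all }v\in X^{\an}.
\end{equation}
Put $\mf b_m=\mf b(|m(D+A)|)$ and choose $m_0$ with $\mc Z(\mf b_{m_0})=\BB(D+A)$. The set
$$K=\{v\in X^{\an}\mid v(\mf b_{m_0})=1\}$$
is compact.

Let $v\in K$. Its center $Z$ lies in $\BB(D+A)$, so \eqref{eq:strict} applied to $v_Z$ shows that $Z$ is not good. By (c), we have $\sigma(v)>0$. As $v(\norm{D+A})$ is finite, \eqref{eq:strict} yields $v(\norm{D+A})<\sigma(v)$.

Thus the sets $\{v\in K\mid v(\mf b_m)<m\sigma(v)\}$, where $m_0$ divides $m$, cover $K$. They are open because $\sigma$ is lower semicontinuous, and they increase with respect to divisibility. Hence they equal $K$ for all sufficiently divisible $m$. By homogeneity, this proves the assertion for every $E$ with $\ord_E\mf b_{m_0}>0$. For the remaining $E$, we have $\ord_E\mf b_m=0$.
\end{proof}

\section{Log canonical complements}\label{sect:4}

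We first turn Theorem \ref{main3} into a statement about complements.

\begin{lemma}\label{lem:complement}
Let $(X,\Delta,D)$ be plc and $0\le\varepsilon<1$. Assume that $a(E;X,\Delta,D)\ge\varepsilon$ whenever $A_{X,\Delta}(E)>0$. Then, for every ample $\R$-divisor $A$, the triple $(X,\Delta,D+A)$ has an lc complement $B$ such that $A_{X,\Delta+B}(E)\ge\varepsilon$ whenever $A_{X,\Delta}(E)>0$.
\end{lemma}

\begin{proof}
The pair $(X,\Delta)$ is lc, because $\sigma_E(D)\ge0$. Write $A=A_1+A_2$ with $A_1,A_2$ ample and $D+A_1$ rational. Choose $m$ as in Theorem \ref{main3}$(2)$ for $A_1$, with $1/m\le1-\varepsilon$. Set $B=\frac1mD_m+A_2'$. Here $D_m\in|m(D+A_1)|$ is general, and $A_2'\sim_\R A_2$ is a combination of general very ample divisors with coefficients in $[0,1-\varepsilon]$.

On a log resolution $Y$ of $(X,\Delta)$ and $\mf b(|m(D+A_1)|)$, the crepant pullback of $\Delta+B$ has snc support. Its moving components have coefficients at most $1-\varepsilon$. Every other component $E$ has coefficient at most $1-a(E;X,\Delta,D)$. Now apply Lemma \ref{lem:snc} with $T=\Delta_Y^{=1}$.
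\end{proof}

Next we extend Theorem \ref{thm:Birkar} to a fixed lc pair.

\begin{proposition}\label{prop:uniform}
Let $(X,\Delta)$ be lc, $A$ an ample divisor, and $\varepsilon>0$. There is $t>0$ with the following property. Let $B\ge0$ be an $\R$-Cartier divisor such that $A-B$ is ample, $(X,\Delta+B)$ is lc, and $A_{X,\Delta+B}(E)\ge\varepsilon$ whenever $A_{X,\Delta}(E)>0$. Then $(X,\Delta+(1+t)B)$ is lc.
\end{proposition}

\begin{proof}
We replace $(X,\Delta)$ by a crepant $\Q$-factorial dlt model and pull back $A$ and $B$. Then $A-B$ is nef. The support of $B$ contains no lc center, since $(X,\Delta+B)$ is lc.

Let $S$ be either $X$ or an lc center of positive dimension. By \cite[Theorems 4.16 and 4.19]{Kol}, the variety $S$ is normal, and adjunction gives a dlt pair $(S,\Delta_S)$. The divisor $\floor{\Delta_S}$ is the restriction of the sum of the components of $\floor\Delta$ that do not contain $S$. In particular, $p\floor{\Delta_S}$ is Cartier for some $p>0$ independent of $B$.

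Let $F$ be a prime divisor over $S$. Take a log resolution of $(X,\Delta+B)$ which is an isomorphism at the generic point of $S$, and on which $F$ is a component of the intersection of the strict transform of $S$ with a component $E$ of the snc divisor. Adjunction gives
$$A_{S,\Delta_S}(F)=A_{X,\Delta}(E),\qquad A_{S,\Delta_S+B|_S}(F)=A_{X,\Delta+B}(E).$$
If the first number is positive, then the second is at least $\varepsilon$. If the first number is zero, then so is the second, and $\ord_F\floor{\Delta_S}\ge1/p$. Hence the pair $(S,\{\Delta_S\}+B|_S)$ is $\min\{\varepsilon,1/p\}$-lc.

Fix a very ample divisor $H_S$ such that $H_S-\Delta_S-A|_S$ is $\R$-linearly equivalent to an effective divisor. By Theorem \ref{thm:Birkar}, there is $t>0$, independent of $B$, such that
$$(S,\{\Delta_S\}+(1+t)B|_S)$$
is lc for each of the finitely many $S$.

Let $x\in X$ be a closed point. Let $S$ be the smallest lc center through $x$, or $X$ if there is none. If $S$ is a point, then $B$ misses $x$ and there is nothing to prove. Otherwise $x\notin\floor{\Delta_S}$, so $(S,\Delta_S+(1+t)B|_S)$ is lc near $x$. There is a chain of lc centers from $S$ up to $X$ in which each member is a divisor in the next. Inversion of adjunction (\cite{Kaw}, \cite{FH}), applied along this chain, shows that $(X,\Delta+(1+t)B)$ is lc near $x$.
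\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
$(1)$ If the triple is plc, apply Lemma \ref{lem:complement} with $\varepsilon=0$. Conversely, the existence of the complements gives $\sigma_E(D+\delta A)\le A_{X,\Delta}(E)$ for all $\delta>0$. Letting $\delta\to0$ shows that the triple is plc.

$(2)$ Suppose that the triple is strongly plc. Then Lemma \ref{lem:complement} applies with some $\varepsilon>0$. Fix an ample divisor $A$ such that $A-D$ is ample. For $\delta\in(0,1)$, let $B_\delta\sim_\R D+\delta A$ be the complement given by that lemma. Since $2A-B_\delta$ is ample, Proposition \ref{prop:uniform} gives $t>0$, independent of $\delta$, such that
$$(1+t)\,\sigma_E(D+\delta A)\le(1+t)\ord_EB_\delta\le A_{X,\Delta}(E)$$
for all $E$. Letting $\delta\to0$, we see that $(X,\Delta,(1+t)D)$ is plc.

Conversely, if $(X,\Delta,(1+t)D)$ is plc, then $(X,\Delta)$ is lc and $a(E;X,\Delta,D)\ge\frac t{1+t}A_{X,\Delta}(E)$. The positive log discrepancies of $(X,\Delta)$ are bounded away from $0$, so the triple is strongly plc.
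\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
$(1)\Rightarrow(4)$. By the hypothesis on $\BB_+(D)$, we can write $D\sim_\R A+F$, where $A$ is ample and $F\ge0$ contains no lc center. There is then $c>0$ such that $\ord_EF\le cA_{X,\Delta}(E)$ for all $E$. Take $t$ from Theorem \ref{main2}$(2)$, and choose $\delta\in(0,1)$ with $\frac1{1+t}+c\delta\le1$. By Theorem \ref{main2}$(1)$, there is an lc complement $B_1\sim_\R(1+t)D+\delta A$. Put
$$B=\frac{1-\delta}{1+t}B_1+\delta F.$$
Then $\ord_EB\le A_{X,\Delta}(E)$ for all $E$, and $D-B\sim_\R\delta\bigl(1-\frac{1-\delta}{1+t}\bigr)A$ is ample.

$(4)\Rightarrow(3)$. Write $B$ as a positive combination of effective Cartier divisors, and decrease the coefficients slightly. We obtain a $\Q$-Cartier $\Q$-divisor $B'$ such that $D-B'$ is ample and $0\le B'\le(1-\delta)B$ for some $\delta>0$. The pair $(X,\Delta+B')$ is lc and has the same lc places as $(X,\Delta)$. Let $D'$ be the sum of $B'$ and a general effective representative of $D-B'$ with small coefficients. If $D$ is rational, this can be done with $D'\sim_\Q D$.

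$(3)\Rightarrow(1)$. We have $a(E;X,\Delta,D)\ge A_{X,\Delta+D'}(E)\ge0$. The middle term is positive whenever $A_{X,\Delta}(E)>0$, and its positive values are bounded away from $0$.

$(2)\Leftrightarrow(3)$. Condition $(2)$ says that, for sufficiently divisible $m$, we have $\frac1m\ord_E\mf b(|mD|)<A_{X,\Delta}(E)$ whenever $A_{X,\Delta}(E)>0$. This follows from $(3)$. Conversely, assume that it holds. Since $\BB(D)$ contains no lc center, Bertini's theorem and Lemma \ref{lem:snc} show that $\frac1mD_m$ satisfies $(3)$ for a general $D_m\in|mD|$, where $m\ge2$ is sufficiently divisible.
\end{proof}

\begin{remark}\label{rem:convex}
For an lc pair $(X,\Delta)$, let $\mc C\subseteq N^1(X)_\R$ be the convex set of classes of effective $\R$-Cartier divisors $B$ such that $(X,\Delta+B)$ is lc. It is stable under adding ample classes. Hence $D$ lies in its closure exactly when $D+A\in\mc C$ for every ample $A$. By Theorem \ref{main2}$(1)$ and the numerical invariance of $\sigma_E$, the closure consists of the classes for which $(X,\Delta,D)$ is plc.

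Similarly, $D$ lies in the interior exactly when it satisfies condition $(4)$ of Theorem \ref{main1}. That condition implies that $D$ is big and that $\BB_+(D)$ lies in the support of $B$, which contains no lc center. So the interior consists of the big classes for which the triple is strongly plc and $\BB_+(D)$ contains no lc center.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:appl}]
$(1)$ Let $A$ be ample with $K_X+\Delta+D+A$ nef. Suppose that the MMP with scaling of $A$ has reached a model $X_i$, with scaling number $\lambda_i>0$. Choose $\eta\in(0,\lambda_i)$. By Theorem \ref{main2}, there are effective divisors $B\sim_\R D+\eta A$ and $A'\sim_\R A$ such that $(X,\Delta+B+A')$ is lc.

The earlier scaling numbers exceed $\eta$. So the steps made so far are also steps of the $(K_X+\Delta+B)$-MMP with scaling of $A'$. This MMP can be continued, by the cone and contraction theorems and the existence of flips for lc pairs (\cite{Fuj}, \cite{Bir12}, \cite{HX}). Its next extremal ray is negative for the transform of $K_X+\Delta+D+\eta A$ and trivial for the transform of $K_X+\Delta+D+\lambda_iA$. It is therefore negative for the transform of $K_X+\Delta+D$, and it gives the next step.

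$(2)$ For a small ample divisor $A$, take an lc complement $B\sim_\R D+A$. Then $L-(K_X+\Delta+B)$ is ample, and Kodaira vanishing for lc pairs \cite[Theorem 5.6.4]{Fuj} applies.

$(3)$ The existence of $\Delta'$ is condition $(4)$ of Theorem \ref{main1}, with $B=\Delta'-\Delta$. So the assertion follows from Remark \ref{rem:convex}.
\end{proof}

We end with two examples. In both, $S$ is a smooth variety with a very ample divisor $H$, and $p\colon X=\mathbb P_S(\OO_S\oplus\OO_S(H))\to S$ is the projection. The tautological divisor $\xi$ is big and base point free, and it is trivial on the negative section $S_0\simeq S$.

\begin{example}\label{ex:1}
Let $S$ be the ruled surface defined by the nonsplit self-extension of the trivial line bundle on an elliptic curve. It contains a nef section $C$, and $2C$ is the only effective $\R$-divisor in its numerical class \cite[Example 1.7]{DPS}. Put $\Delta=S_0$ and $D=\xi+2p^*C$.

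The divisor $D$ is nef and big, so $(X,\Delta,D)$ is strongly plc. The set $\BB(D)\subseteq p^{-1}(C)$ does not contain $S_0$, which is the only lc center. However, an lc complement could not contain $S_0$, so it would restrict to $2C$ on $S_0$. This contradicts adjunction. Thus $\BB_+(D)$ cannot be replaced by $\BB(D)$ in Theorem \ref{main1}.
\end{example}

\begin{example}\label{ex:2}
Let $S$ be an elliptic curve and $N$ a non-torsion divisor of degree $0$ on it. Put $\Delta=0$ and $D=(\xi+p^*N)+S_0$. This expression is the Zariski decomposition of the big divisor $D$. Hence $\sigma_E(D)=\ord_ES_0$ for all $E$, and the triple is plc.

An lc complement $D'$ would contain $S_0$ with coefficient exactly $1$. Then $(D'-S_0)|_{S_0}\sim_\R N$ would be effective of degree $0$, and $N$ would be torsion. So there is no lc complement. Thus the ample perturbation is needed in Theorem \ref{main2}$(1)$.
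\end{example}

\end{document}
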